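\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{paralist}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\egon}{egon}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title{Gonality of smooth tropical plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
The gonality of a metric graph is the least degree of a divisor of positive rank. Leitz, Morrison, Newman-Taylor and Wang conjectured that the gonality of a smooth tropical plane curve equals the expected gonality of its Newton polygon, which is the lattice width apart from known exceptions. We show that the conjecture is false for every expected gonality at least $4$, and that for each expected gonality it fails for only finitely many polygons. The counterexamples include curves of degree $d$ and gonality at most $\lfloor d/2\rfloor+1$. The positive result gives an analogue of Luo's rank-determining sets whose size does not depend on the genus. If the lattice width is $w$ and the genus is large, we find at most $w(w-1)$ vertices such that no linear system of degree less than $w$ reaches all of them.
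\end{abstract}

\maketitle

\section{Introduction}
A smooth plane curve of degree $d\geqslant2$ has gonality $d-1$. More generally, the gonality of a complex curve defined by a nondegenerate Laurent polynomial can be read from its Newton polygon, by work of Kawaguchi \cite{K16} and of Castryck and Cools \cite{CC12,CC17}. Recently Leitz, Morrison, Newman-Taylor and Wang \cite{LMNW} conjectured that the same formula holds for every smooth tropical plane curve, and gave evidence for it when the genus is large compared with the width of the polygon. In this paper we prove the conjecture in that range and disprove it in general. For the counterexamples we use the theorem of Luo \cite{L11} that the rank of a divisor can be tested on a well-chosen finite set of points.

\subsection{Preliminaries}
Let $\Gamma$ be a compact connected metric graph. A \emph{divisor} is a finite integer combination of points of $\Gamma$, and a \emph{rational function} is a continuous piecewise affine function with integer slopes. The coefficient of $\dv f$ at a point is the sum of the outgoing slopes of $f$ there. For a divisor $D$ we put
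\[
R(D)=\{f: D+\dv f\geqslant0\},\qquad |D|=\{D+\dv f: f\in R(D)\}.
\]
We say that $D$ \emph{reaches} a point if some member of $|D|$ is positive at that point. A divisor has \emph{positive rank} if it reaches every point, and the \emph{gonality} $\gon(\Gamma)$ is the least degree of such a divisor.

The set $R(D)$ is closed under pointwise maximum \cite{HMY}. So if $D$ is effective and $f\in R(D)$, then $\max(f,c)\in R(D)$ for every constant $c$. Letting $c$ vary, we see that the slopes of $f$ are at most $\deg D$ in absolute value.

Let $P\subset\R^2$ be a two-dimensional convex lattice polygon. A tropical polynomial
\[
F(X,Y)=\max_{(x,y)\in P\cap\Z^2}(xX+yY+c_{xy})
\]
has a corner locus $C$, which is dual to a subdivision of $P$. We call $C$ a \emph{smooth tropical plane curve} with \emph{Newton polygon} $P$ if this subdivision consists of triangles of area $1/2$. We write $\Gamma$ for the union of the vertices and bounded edges of $C$, measured by lattice length. Its genus $g$ is the number of interior lattice points of $P$, also called the genus of $P$. The \emph{skeleton} of $C$ is obtained from $\Gamma$ by removing hanging trees, which does not change the gonality. We extend rational functions from $\Gamma$ to $C$ by making them constant on the rays.

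The \emph{width} of a set with respect to a linear form is the length of its image. The \emph{lattice width} $\lw(P)$ is the least width of $P$ with respect to a nonzero integer linear form. Polygons are \emph{equivalent} if they differ by an affine automorphism of $\Z^2$. Put
\[
\Sigma=\conv\{(0,0),(1,0),(0,1)\},\qquad \Upsilon=\conv\{(-1,-1),(1,0),(0,1)\}.
\]
For $g\geqslant1$, the \emph{expected gonality} $\egon(P)$ is $d-1$ if $P$ is equivalent to $d\Sigma$, is $3$ if $P$ is equivalent to $2\Upsilon$, and is $\lw(P)$ otherwise. This is the gonality of the algebraic curves mentioned above.

\subsection{Overview}
Castryck and Cools \cite{CC12} conjectured that every polygon has some regular subdivision whose dual metric graph has the expected gonality. The conjecture that concerns us asks this of all smooth curves.

\begin{conj}[{\cite[Conjecture~1.1]{LMNW}}]
Every smooth tropical plane curve of positive genus with Newton polygon $P$ satisfies $\gon(\Gamma)=\egon(P)$.
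\end{conj}

The following is known. It builds on Morrison's description of hyperelliptic tropical plane curves \cite{M21}.

\begin{thm}[{\cite[Section~3]{LMNW}}] \label{T:known}
We always have $\gon(\Gamma)\leqslant\egon(P)$, with equality if $\egon(P)\leqslant3$.
\end{thm}

For maximal polygons whose genus is large compared with their lattice width, particular triangulations that give equality are constructed in \cite{LMNW}. It is also shown there that the locus of plane curves of gonality $e$ and the locus of those of expected gonality $e$ have the same dimension in large genus. An arbitrary triangulation is harder to handle, because the graph may have bridges and many other small cuts however large the genus is. Our argument uses the restrictions that the embedding in the plane imposes on the edge lengths.

Our upper bounds use the following theorem. Here a vertex set is the set of vertices of a loopless model.

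\begin{thm}[Luo \cite{L11}] \label{T:luo}
Every vertex set of a metric graph is rank-determining. In particular, a divisor that reaches all the vertices has positive rank.
\end{thm}

Luo also constructs rank-determining sets with $g+1$ points. Our main theorem says that, for divisors of degree below the lattice width, a number of points independent of $g$ is enough.

\begin{thm} \label{T:test}
For every $w\geqslant2$ there is an integer $g_0(w)$ with the following property. Every smooth tropical plane curve with $\lw(P)=w$ and $g\geqslant g_0(w)$ has a set $A$ of at most $w(w-1)$ vertices such that every divisor reaching all points of $A$ has degree at least $w$. In particular, $\gon(\Gamma)=w$.
\end{thm}

Up to equivalence there are finitely many lattice polygons of each positive genus \cite{S76,LZ91}. Hence we obtain the following.

\begin{cor} \label{C:finite}
For each $e$, the conjecture holds for all but finitely many equivalence classes of polygons of expected gonality $e$.
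\end{cor}

Exceptions occur for every $e$ not covered by Theorem~\ref{T:known}.

\begin{thm} \label{T:counter}
\hfill
\begin{compactenum}[(i)]
\item For every $d\geqslant5$ there is a smooth tropical plane curve with Newton polygon $d\Sigma$ and
\[
\gon(\Gamma)\leqslant\lfloor d/2\rfloor+1<d-1=\egon(d\Sigma).
\]
\item For every $w\geqslant4$ there is a smooth tropical plane curve of genus $\frac12(w-1)(w^2-2w-2)$ with $\gon(\Gamma)<\egon(P)=\lw(P)=w$.
\end{compactenum}
\end{thm}

Thus $g_0(w)$ grows at least cubically. Our proof of Theorem~\ref{T:test} is a compactness argument and gives no explicit upper bound for it.

In Section~\ref{S:floors} we describe a curve by $w$ paths, called floors, and distribute each divisor among them. In Section~\ref{S:test} we prove Theorem~\ref{T:test}. The idea is to split the degree of a divisor into $w$ weights, one for each floor, which hardly change when the divisor is moved towards the points of $A$, and to show that each weight is at least about $1$. Section~\ref{S:counter} contains the counterexamples and can be read independently.

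\section{From plane curves to floors} \label{S:floors}

In this section $C$ is a smooth tropical plane curve whose Newton polygon lies in the strip $0\leqslant y\leqslant w$ and meets both boundary lines, where $w\geqslant2$. We call the values of the coordinate $X$ \emph{times}, and we call the integers $1,\dots,w-1$ \emph{rows}. The second derivative of a piecewise affine function on $\R$ is regarded as a measure.

\subsection{Floors and contacts}
For a time $t$, the function $Y\mapsto F(t,Y)$ is convex, with integer slopes running from $0$ to $w$. For $1\leqslant i\leqslant w$, let $Y_i(t)$ be the point where its slope passes from at most $i-1$ to at least $i$.

\begin{dfn}
The $i$th \emph{floor} is the path $\gamma_i:\R\to C$ given by $\gamma_i(t)=(t,Y_i(t))$. For a row $j$ we put $G_j=Y_{j+1}-Y_j\geqslant0$.
\end{dfn}

The name comes from the floor decompositions of Brugall\'e and Mikhalkin \cite{BM09}, although our floors may overlap. An edge dual to a segment between heights $b<b'$ is traversed by the floors $b+1,\dots,b'$, and $X$ has slope $\pm(b'-b)$ on it. A vertex dual to a triangle with lowest height $b$ and greatest height $b'$ lies on these same floors. A bounded vertical edge is dual to a horizontal segment at the height of some row $j$, and it joins floor $j$ to floor $j+1$.

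If the line $X=t$ contains no vertex, the edges that it crosses are dual to a path rising from the bottom of $P$ to the top. For $0\leqslant j\leqslant w$, let $x_j(t)$ be the abscissa of this path at height $j$. As $t$ increases, the path moves from the left side of $P$ to the right side, jumping over each triangle at the time of its dual vertex. So $x_j$ is a nondecreasing step function.

\begin{dfn}
Let $\mu_j$ be the nonnegative measure $dx_j$. A \emph{contact} of a row $j$ is an atom of $\mu_j$.
\end{dfn}

\begin{lem} \label{L:floors}
Let $j$ be a row.
\begin{compactenum}[(i)]
\item A time $t$ is a contact of row $j$ if and only if $\gamma_j(t)$ and $\gamma_{j+1}(t)$ are the same vertex or are the two ends of a vertical edge.
\item The atoms of $\mu_j$ have mass at most $1$, and $\mu_j(\R)\geqslant g/w^2-1$.
\item $G_j''=2\mu_j-\mu_{j-1}-\mu_{j+1}$.
\end{compactenum}
\end{lem}

\begin{proof}
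The function $x_j$ jumps when the path passes a triangle whose interior meets the line $y=j$, or a horizontal edge on that line. This gives (i). In either case the jump is a horizontal chord of a lattice triangle of area $1/2$, so it is at most $1$.

The total mass of $\mu_j$ is the length $\ell_j$ of $P\cap\{y=j\}$. If $\ell$ is the largest of these lengths, then $g\leqslant w(\ell+1)$, and $\ell_j\geqslant\ell/w$ by convexity of $P$. This gives (ii).

An edge of $C$ is perpendicular to its dual segment, so $Y_i'=x_{i-1}-x_i$. This gives (iii).
\end{proof}

\subsection{Functions and divisors along the floors}
For a rational function $f$ we write
\[
f_i=f\circ\gamma_i,\qquad \delta_jf=f_{j+1}-f_j .
\]
These functions are constant near $-\infty$ and near $+\infty$. If $D$ is effective and $f\in R(D)$, then $|f_i'|\leqslant\deg D$.

To each point $p\in\Gamma$ we attach nonnegative measures $\pi_1(p),\dots,\pi_w(p)$ on $\R$ whose masses add up to $1$. If $p$ lies on exactly $m\geqslant1$ floors, then $\pi_i(p)$ is the mass $1/m$ at $X(p)$ for each of these floors, and is zero for the others. Otherwise $p=\lambda p^++(1-\lambda)p^-$ lies inside a vertical edge with ends $p^\pm$, and we put $\pi_i(p)=\lambda\pi_i(p^+)+(1-\lambda)\pi_i(p^-)$. We extend $\pi_i$ linearly to divisors.

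The next lemma describes how a linear equivalence moves mass from one floor to another.

\begin{lem} \label{L:transfer}
For every rational function $f$ there are signed measures $\nu_0,\dots,\nu_w$, with $\nu_0=\nu_w=0$, such that
\begin{equation} \label{E:transfer}
\pi_i(\dv f)=f_i''+\nu_i-\nu_{i-1}\qquad(1\leqslant i\leqslant w).
\end{equation}
For each row $j$ they have the following properties.
\begin{compactenum}[(i)]
\item $\nu_j$ is supported on the contacts of row $j$, and $\delta_jf(t)=G_j(t)\,\nu_j(\{t\})$ at each such contact $t$.
\item If $f$ is a function of $X$ alone near each point of $C\cap\{X=t\}$, then $\nu_j(\{t\})=0$.
\end{compactenum}
\end{lem}

\begin{proof}
Replace $f$ on each bounded vertical edge by the affine function with the same end values, allowing real slopes. This changes neither $f_i$ nor $\pi_i(\dv f)$. Put $\alpha_i=\pi_i(\dv f)-f_i''$ and $\nu_j=\alpha_1+\dots+\alpha_j$.

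Fix a time $t$ and a point $p=\gamma_i(t)$. On an edge traversed by $m$ floors, the slope of $f$ in the direction of increasing $X$ is $m$ times its derivative with respect to $X$. Hence the sum of $f_i''(\{t\})$ over the floors through $p$ is the sum of the outgoing slopes of $f$ on the nonvertical edges at $p$. The sum of $\alpha_i(\{t\})$ over these floors is therefore the sum of the outgoing slopes on the vertical edges at $p$.

Add these equations from the bottom upwards. We find that $\nu_w=0$. We also find that, when $\gamma_j(t)\neq\gamma_{j+1}(t)$, the number $\nu_j(\{t\})$ is the slope $\delta_jf(t)/G_j(t)$ if a vertical edge joins the two points, and is zero otherwise.

Now let $\gamma_j(t)=\gamma_{j+1}(t)=p$, so that $\delta_jf(t)=G_j(t)=0$. Suppose that $p$ is not a vertex, or that the hypothesis of (ii) holds. Then no vertical edge at $p$ has nonzero slope, and the numbers $\alpha_i(\{t\})$ agree for all floors through $p$. Their sum is zero, so they all vanish, and $\nu_j(\{t\})=0$.
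\end{proof}

Let $v$ be a vertex outside the support of $\dv f$. The three primitive edge directions at $v$ generate $\Z^2$ and have sum zero, and the three slopes of $f$ have sum zero. So near $v$ we have $f=aX+bY+c$ with $a,b\in\Z$. We call $v$ \emph{tilted} if $b\neq0$. A time is \emph{exceptional} for $f$ if it is the time of a tilted vertex or of a point of $\supp(\dv f)$. The following count is a tropical version of the Castelnuovo--Severi inequality.

\begin{lem} \label{L:CS}
Let $D$ be effective of degree $k$ and let $f\in R(D)$. Then $f$ has at most $2k(w+1)$ exceptional times.
\end{lem}

\begin{proof}
The positive and negative parts of $\dv f$ have a common degree $k'\leqslant k$, so its support has at most $2k$ points.

Map $C$ to $\R^2$ by $(X,f)$. At the image of each point of $\supp(\dv f)$, add the weighted vertical ray that restores balance. The result is a weighted tropical plane curve. Its rays have total weight $w$ in each horizontal direction and $k'$ in each vertical direction, so its Newton polygon is a rectangle of area $k'w$.

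The star of a tilted vertex maps to a balanced fan dual to a triangle of area $|b|/2\geqslant1/2$. The cell of the rectangle dual to an image point is the Minkowski sum of the polygons dual to the fans mapped there. Its area is thus at least the sum of their areas. It follows that there are at most $2k'w$ tilted vertices.
\end{proof}

\begin{lem} \label{L:regular}
Let $I$ be an open interval containing no exceptional time of $f$.
\begin{compactenum}[(i)]
\item Each $f_i$ is affine on $I$, and $\delta_jf$ vanishes at the contacts of row $j$ in $I$.
\item If $I$ contains two contacts of row $j$, then $f_j=f_{j+1}$ on $I$, and the slope of this function is an integer.
\item For every constant $c$, the measures $\nu_j$ of $\max(f,c)$ vanish on $I$.
\end{compactenum}
\end{lem}

\begin{proof}
Over $I$, the function $f$ is locally of the form $aX+c$, with $a\in\Z$ near a vertex. This gives (i), and (ii) follows because an affine function with two zeros vanishes. Part (iii) follows from Lemma~\ref{L:transfer}(ii).
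\end{proof}

\section{Rank-determining sets in small degree} \label{S:test}

We now prove Theorem~\ref{T:test}. Fix $w\geqslant2$, and suppose that there is a sequence of curves with $\lw(P)=w$ and $g\to\infty$, none of which has a set $A$ as in the theorem. After a change of coordinates, all of them are as in Section~\ref{S:floors}.

We fix a nonprincipal ultrafilter on the index set and omit the index from the notation. A quantity is \emph{large} if it tends to $+\infty$ along the ultrafilter, \emph{small} if it tends to $0$, and \emph{bounded} if its absolute value is not large. Assertions are understood to hold for a set of indices in the ultrafilter. In particular, a choice among boundedly many possibilities may be taken to be independent of the index. The letter $\varepsilon$ always denotes a positive number independent of the index. By Lemma~\ref{L:floors}(ii), every row has a large number of contacts.

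\subsection{The test set}
Let $B$ be a nonempty set of consecutive rows. A \emph{$B$-piece} is a bounded open interval containing at least two contacts of each row in $B$. The \emph{neighbors} of $B$ are those of the numbers $\min B-1$ and $\max B+1$ that are rows.

\begin{lem} \label{L:tube}
For each row $j$ there are a set $B\ni j$ of consecutive rows and $w$ disjoint open intervals, each of which contains a large number of disjoint $B$-pieces and no contact of a neighbor of $B$.
\end{lem}

\begin{proof}
There is a large number of disjoint $\{j\}$-pieces. Choose $B\ni j$ maximal such that there is a large number $N$ of disjoint $B$-pieces. Form $\lfloor\sqrt N\rfloor$ groups of $\lfloor\sqrt N\rfloor$ consecutive pieces, and take the convex hull of each group.

Suppose that a large number of these hulls contained a contact of a neighbor $l$. Joining such hulls in consecutive pairs would give a large number of disjoint $(B\cup\{l\})$-pieces, against the choice of $B$. So all but boundedly many of the hulls are as required.
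\end{proof}

In each of these intervals choose a contact $\tau$ of row $j$ with a large number of the pieces on either side of it. Let $A$ be the set of all the resulting vertices $\gamma_j(\tau)$, for all rows $j$. It has at most $w(w-1)$ elements. By assumption, there is an effective divisor $D$ with
\begin{equation} \label{E:degree}
\deg D\leqslant w-1
\end{equation}
that reaches every point of $A$.

For each row $j$, one of its $w$ intervals contains no time of a point of $\supp D$. Call it $I_j$, and let $v_j=\gamma_j(\tau_j)$ be the point of $A$ chosen in it. Choose $f^{j}\in R(D)$ such that $D+\dv f^{j}$ is positive at $v_j$.

Let $S$ consist of the exceptional times of $f^{1},\dots,f^{w-1}$, together with one time before all vertices and one time after all vertices. By Lemma~\ref{L:CS}, the size of $S$ is bounded. A \emph{gap} is a component of $\R\setminus S$ other than the two half-lines.

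\begin{prop} \label{P:active}
For each row $j$ there is a gap of large $\mu_j$-mass on which $f^{j}_j$ and $f^{j}_{j+1}$ are the same affine function, with nonzero integer slope.
\end{prop}

\begin{proof}
Write $f=f^{j}$. Let $B$ be as in Lemma~\ref{L:tube}, and let $\Phi$ be the sum of the $f_i$ for $\min B\leqslant i\leqslant\max B+1$. Sum \eqref{E:transfer} over these $i$. The neighbors of $B$ have no contact in $I_j$, so $\Phi''=\sum_i\pi_i(\dv f)$ on $I_j$. Over $I_j$ the divisor $\dv f$ is effective, and it is positive at $v_j$. Hence $\Phi$ is convex on $I_j$ with a corner at $\tau_j$, and $\Phi'$ is nowhere zero on at least one side of $\tau_j$ in $I_j$.

That side contains a large number of disjoint $B$-pieces, so a large number of them lie in a single gap. This gap has a large number of contacts of row $j$. Each has mass at least $1/w!$, because the values of $x_j$ lie in $\frac1{w!}\Z$. So the gap has large $\mu_j$-mass. By Lemma~\ref{L:regular}(ii), all summands of $\Phi$ agree on the gap and have integer slope. This slope is nonzero since $\Phi'$ is.
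\end{proof}

\subsection{Links and pins}
If no mass could pass between floors, Proposition~\ref{P:active} would give mass at least $1$ on each floor, contrary to \eqref{E:degree}. We next study the places where mass does pass.

\begin{dfn}
A \emph{link} of a row $l$ is a contact $s\in S$ of that row such that either $G_l(s)=0$, or $\delta_lf^{j}(s)/G_l(s)$ is not small for some $j$.
\end{dfn}

The next lemma is where the geometry of the plane enters. After a link, a row cannot lag behind an adjacent row, since two floors would otherwise cross.

\begin{lem} \label{L:follow}
Let $s$ be a link of row $l$, let $j=l\pm1$, and let $r>0$. If $\mu_j([s,s+(1+\varepsilon)r])$ is large for every $\varepsilon$, then so is $\mu_l([s,s+(1+\varepsilon)r])$.
\end{lem}

\begin{proof}
Write $G=G_l$. We first find $\rho\geqslant0$ and a constant $K$ such that
\begin{equation} \label{E:link}
G(s)\leqslant K\rho,\qquad \mu_l((s-\rho,s+\rho))\leqslant K,\qquad G'(s-)\leqslant K.
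\end{equation}
If $G(s)=0$, take $\rho=0$ and use $G\geqslant0$. Otherwise take $f$ among $f^{1},\dots,f^{w-1}$ with $\delta_lf(s)/G(s)$ not small, and put $\rho=|\delta_lf(s)|/(2w)$. Then $G(s)/\rho$ is bounded. The function $\delta_lf$ is $2w$-Lipschitz, so it has no zero in $(s-\rho,s+\rho)$. By Lemma~\ref{L:regular}(i), all contacts of row $l$ in this interval belong to $S$, so their mass $m$ is bounded. Since $G''\leqslant2\mu_l$,
\[
0\leqslant G(s-\rho)\leqslant G(s)-\rho\,\bigl(G'(s-)-2m\bigr).
\]
This proves \eqref{E:link}.

Now suppose that $\mu_l([s,s+(1+2\varepsilon)r])$ is bounded for some $\varepsilon$. Put $L=\max(\rho,(1+2\varepsilon)r)$. Then $\mu_l([s,s+L))$ is bounded. By Lemma~\ref{L:floors}(iii) there is a constant $K'$ such that $G'\leqslant K'$ on $(s,s+L)$, and $G'\leqslant K'-M$ on $(s+(1+\varepsilon)r,s+L)$, where $M=\mu_j([s,s+(1+\varepsilon)r])$. The second interval has length at least $\varepsilon L/(1+2\varepsilon)$. Thus
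\[
G(s+L)\leqslant L\Bigl(K+K'-\frac{\varepsilon M}{1+2\varepsilon}\Bigr).
\]
The right side is negative because $M$ is large, which is impossible.
\end{proof}

A time $T$ in a gap $(a,b)$ is a \emph{center} of row $j$ if $\mu_j((a,T))$ and $\mu_j((T,b))$ are both large. Every interval of large $\mu_j$-mass contains a center. Indeed, the atoms have mass at most $1$, so its intersection with some gap has large mass, and a median of $\mu_j$ on this intersection is a center.

We fix a set $\mathcal T$ of bounded size, consisting of the following centers.
\begin{compactenum}[(a)]
\item For each row $j$ and each gap of large $\mu_j$-mass, we take a median of $\mu_j$ on that gap.
\item Let $j$ be a row, let $s,t\in S$ be distinct, and put $r=|t-s|$. If $\mu_j([t-\varepsilon r,t+\varepsilon r])$ is large for every $\varepsilon$, we take a center $T$ of row $j$ with $(T-t)/r$ small.
\end{compactenum}
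To see that (b) is possible, let $m$ be the greatest positive integer with $\mu_j([t-r/m,t+r/m])\geqslant m$. Then $m$ is large, and any center in this interval will do.

\begin{dfn}
Let $T\in\mathcal T$ lie in the gap $(a,b)$. We call $T$ a \emph{pin} of row $j$ if, for every $\varepsilon$, both
\[
\mu_j\bigl((a,\,T+\varepsilon(T-a))\bigr)\qquad\text{and}\qquad\mu_j\bigl((T-\varepsilon(b-T),\,b)\bigr)
\]
are large.
\end{dfn}

A center of row $j$ that belongs to $\mathcal T$ is a pin of row $j$. In particular every row has a pin. For $\varepsilon<1$, one of the two intervals in the definition lies in $(a,b)$. So Lemma~\ref{L:regular}(ii) gives
\begin{equation} \label{E:tie}
\delta_jf^{1}(T)=\dots=\delta_jf^{w-1}(T)=0\qquad\text{for every pin $T$ of row $j$.}
\end{equation}

\begin{lem} \label{L:pins}
Let $T$ be a pin of row $j$, and let $s<T$ be a link of a row $l=j\pm1$. Then row $l$ has a pin $T'>s$ such that either $T'\leqslant T$ or $(T'-T)/(T-s)$ is small. The same holds with the direction of time reversed.
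\end{lem}

\begin{proof}
Let $(a,b)$ be the gap containing $T$, so that $s\leqslant a$, and put $r=T-s$. By Lemma~\ref{L:follow}, $\mu_l([s,T+\varepsilon r])$ is large for every $\varepsilon$. If $\mu_l([s,a])$ is large, then (a) provides a pin between $s$ and $a$. We may therefore assume that $\mu_l((a,T+\varepsilon r])$ is large for every $\varepsilon$.

We claim that we may also assume that
\begin{equation} \label{E:left}
\mu_l((a,b))\quad\text{and}\quad\mu_l\bigl((a,\,T+\varepsilon(T-a))\bigr)\quad\text{are large for every $\varepsilon$.}
\end{equation}
This is clear if $\mu_l((a,T])$ is large. If it is not, then $\mu_l((T,T+\varepsilon r])$ is large for every $\varepsilon$. In that case \eqref{E:left} still holds unless $(t-T)/r$ is small for $t=a$ or $t=b$. But then (b) applies to $l$, $s$ and $t$, and provides a pin $T'$ with $(T'-T)/r$ small. This proves the claim.

By \eqref{E:left}, the set $\mathcal T$ contains a median $T'$ of $\mu_l$ on $(a,b)$. If $T'\leqslant T$ we are done. Otherwise $\mu_l((T,b))$ is large. Together with \eqref{E:left}, this shows that $T$ itself is a pin of row $l$.

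All the definitions, and the proof of Lemma~\ref{L:follow}, are symmetric under reversal of time.
\end{proof}

\subsection{A weight for each floor}
The links and pins of a row are its \emph{nodes}. No pin of any row is a link of any row, since links lie in $S$ and pins do not. We call $u=(u_1,\dots,u_{w-1})$ \emph{admissible} if each $u_l:\R\to\R$ is continuous, vanishes at the pins of row $l$, is affine between consecutive nodes of row $l$, and is constant before the first node and after the last. We put $u_0=u_w=0$ and $\|u\|=\max_l\sup|u_l|$. An admissible $u$ is freely determined by its values at the links.

\begin{lem} \label{L:small}
There is a small $\eta>0$ such that $|u_l(T)|\leqslant\eta\|u\|$ whenever $u$ is admissible and $T$ is a pin of a row adjacent to $l$.
\end{lem}

\begin{proof}
We may assume that $l$ is a row and that $T$ is not one of its pins. Consider the nodes of row $l$ nearest to $T$ on the left and on the right, where they exist. If neither is a link, then $u_l(T)=0$. Otherwise let $s$ be a link among them, the closer one if both are links. By symmetry assume that $s<T$.

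There is no pin of row $l$ in $(s,T]$, so Lemma~\ref{L:pins} gives a pin $T'>T$ with $(T'-T)/(T-s)$ small. The nearest node on the right is then closer to $T$ than $s$ is, so it is a pin. As $u_l$ is affine between $s$ and that pin, we get $|u_l(T)|\leqslant\|u\|(T'-T)/(T-s)$. There are boundedly many pairs $(l,T)$, so one $\eta$ serves for all of them.
\end{proof}

\begin{prop} \label{P:harmonic}
For every $\beta=(\beta_1,\dots,\beta_w)\in\R^w$ there is a unique admissible $u$ such that the functions $h_i=\beta_i+u_i-u_{i-1}$ satisfy
\begin{equation} \label{E:harmonic}
G_l(s)\,u_l''(\{s\})+h_{l+1}(s)-h_l(s)=0\qquad\text{for every link $s$ of every row $l$.}
\end{equation}
If $\beta\in[0,1]^w$, then $-2w\eta\leqslant h_i\leqslant1+2w\eta$ everywhere, and $|h_i(T)-\beta_i|\leqslant2w\eta$ whenever $T$ is a pin of row $i-1$ or row $i$.
\end{prop}

\begin{proof}
Suppose that $u$ is a solution. Form a network from $w$ copies of $\R$ as follows. For each link $s$ of each row $l$, join the points $s$ of the copies $l$ and $l+1$ by a segment of length $G_l(s)$, identifying the two points if the length is zero. By \eqref{E:harmonic} the $h_i$ agree at identified points. They therefore define a continuous function $h$ on the network, which we take to be affine on the new segments.

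Mark the point $T$ of copy $i$ whenever $T$ is a pin of row $i-1$ or row $i$. By \eqref{E:harmonic}, the slope of $h$ along a new segment from copy $l$ to copy $l+1$ is $-u_l''(\{s\})$. Since $h_i''=u_i''-u_{i-1}''$, the outgoing slopes of $h$ have sum zero at every unmarked point. Also $h$ is constant near infinity, and every copy has a marked point. By the maximum principle, $h$ attains its maximum and its minimum at marked points.

At a marked point, one of $u_i(T)$ and $u_{i-1}(T)$ is zero and Lemma~\ref{L:small} applies to the other. Hence
\begin{equation} \label{E:max}
|h_i(T)-\beta_i|\leqslant\eta\|u\|,\qquad \min\beta-\eta\|u\|\leqslant h\leqslant\max\beta+\eta\|u\|.
\end{equation}
Now $u_l=\sum_{i\leqslant l}(h_i-\beta_i)$, so $\|u\|\leqslant w(\max\beta-\min\beta+\eta\|u\|)$. As $\eta$ is small,
\begin{equation} \label{E:norm}
\|u\|\leqslant2w(\max\beta-\min\beta).
\end{equation}

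The conditions \eqref{E:harmonic} are a square linear system in the values of $u$ at the links. By \eqref{E:norm}, the homogeneous system $\beta=0$ has only the zero solution. So there is a unique solution for every $\beta$, and the estimates follow from \eqref{E:max} and \eqref{E:norm}.
\end{proof}

\begin{dfn}
For $1\leqslant m\leqslant w$, let $h^m_1,\dots,h^m_w$ be the functions of Proposition~\ref{P:harmonic} for the $m$th standard basis vector. The \emph{$m$th weight} of a divisor $E$ is
\[
W_m(E)=\sum_{i=1}^w\int h^m_i\,d\pi_i(E).
\]
\end{dfn}

The solution depends linearly on $\beta$, and $u=0$ for $\beta=(1,\dots,1)$. Hence $\sum_mh^m_i=1$ for each $i$, and
\begin{equation} \label{E:sum}
W_1(E)+\dots+W_w(E)=\deg E.
\end{equation}

\begin{prop} \label{P:invariant}
Let $\varphi=\max(f^{j},c)$ for a row $j$ and a real number $c$. Then $W_m(\dv\varphi)$ is small for every $m$.
\end{prop}

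\begin{proof}
Let $u$ and $h$ correspond to $m$, and let $\nu_l$ be the measures of Lemma~\ref{L:transfer} for $\varphi$. The functions $h_i$ and $\varphi_i$ are constant near $\pm\infty$, so $\int h_i\,\varphi_i''=\int\varphi_i\,h_i''$. Using \eqref{E:transfer} and collecting terms by rows, we obtain
\[
W_m(\dv\varphi)=-\sum_{l=1}^{w-1}\Bigl(\int\delta_l\varphi\;u_l''+\int(h_{l+1}-h_l)\,d\nu_l\Bigr).
\]
The measure $u_l''$ is supported on the nodes of row $l$. By Lemmas~\ref{L:transfer}(i) and~\ref{L:regular}(iii), the measure $\nu_l$ is supported on the contacts of row $l$ in $S$. Note also that $|\delta_l\varphi|\leqslant|\delta_lf^{j}|$.

A pin contributes nothing, by \eqref{E:tie}. At a link $s$ we have $\delta_l\varphi(s)=G_l(s)\nu_l(\{s\})$, so the two contributions cancel by \eqref{E:harmonic}. At a contact $s\in S$ that is not a link,
\[
|\nu_l(\{s\})|\leqslant|\delta_lf^{j}(s)|/G_l(s),
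\]
which is small. There are boundedly many such contacts, and $h$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:test}]
Fix $m\in\{1,\dots,w\}$ and choose a row $j$ with $m\in\{j,j+1\}$. Let $T\in\mathcal T$ be the median of $\mu_j$ on the gap of Proposition~\ref{P:active}. It is a pin of row $j$. Put
\[
\varphi=\max\bigl(f^{j},f^{j}_m(T)\bigr),\qquad D'=D+\dv\varphi.
\]
Then $D'$ is effective. On this gap $f^{j}_m$ has nonzero integer slope, so $\varphi_m''(\{T\})\geqslant1$. By \eqref{E:transfer} and Lemma~\ref{L:regular}(iii), the measure $\pi_m(D')$ has mass at least $1$ at $T$.

Proposition~\ref{P:harmonic} gives $h^m_m(T)\geqslant1-2w\eta$, and $h^m_i\geqslant-2w\eta$ everywhere. Therefore
\[
W_m(D')\geqslant1-2w\eta\deg D.
\]
By Proposition~\ref{P:invariant}, $W_m(D)$ is at least $1$ minus a small quantity. Summing over $m$ and using \eqref{E:sum}, we find that $\deg D$ is at least $w$ minus a small quantity. This contradicts \eqref{E:degree}.

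So the set $A$ exists in all sufficiently large genera. It gives $\gon(\Gamma)\geqslant w$, and the reverse inequality follows from Theorem~\ref{T:known}, or from Lemma~\ref{L:projection} below and Theorem~\ref{T:luo}.
\end{proof}

\begin{rmk}
In the notation of \cite{L11}, the theorem shows that $r_A(D)=r(D)$ for every divisor of degree less than $w$. Both numbers are $0$ if $|D|$ is nonempty, and both are $-1$ otherwise.
\end{rmk}

\section{Curves of smaller gonality than expected} \label{S:counter}

\subsection{Splitting a polygon}
Each unit lattice segment $\sigma$ on the boundary of $P$ is dual to a ray of $C$. We write $p_\sigma$ for the vertex where this ray starts.

\begin{lem} \label{L:projection}
Suppose that $P$ has width $w$ and $\sigma$ has width $k$ with respect to a primitive integer linear form. Then $\Gamma$ has a divisor $L\geqslant k\,p_\sigma$ of degree $w$ that reaches every vertex.
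\end{lem}

\begin{proof}
We may assume that the form is $y$. Let $L^-$ be the sum of the points $p_{\sigma'}$ over the unit segments $\sigma'$ on the left side of $P$, each multiplied by the height of $\sigma'$. Define $L^+$ in the same way from the right side. Both divisors have degree $w$, and one of them is at least $k\,p_\sigma$. The balancing condition gives $\dv X=L^--L^+$ on $\Gamma$. So they are linearly equivalent, and $-X\in R(L^-)$.

For a vertex $v$, put $f=\max(-X,-X(v))\in R(L^-)$. The coefficient of $L^-+\dv f$ at $v$ is the sum of the slopes of $-X$ over the edges and rays that leave $v$ towards the left. This is the height of the triangle dual to $v$, so it is positive.
\end{proof}

Two different projections can be combined across a bridge. This imitates the familiar construction of a limit pencil on a curve with two components \cite{EH86}.

\begin{prop} \label{P:split}
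Suppose that an edge $\sigma$ of the triangulation dual to $C$ divides $P$ into two polygons $P_1$ and $P_2$. For $i=1,2$, let $w_i$ and $k_i$ be the widths of $P_i$ and $\sigma$ with respect to a primitive integer linear form $\lambda_i$. Then
\[
\gon(\Gamma)\leqslant w_1+w_2-\min(k_1,k_2).
\]
\end{prop}

\begin{proof}
The edge dual to $\sigma$ is a bridge. Removing its interior leaves the graphs $\Gamma_1$ and $\Gamma_2$ of the smooth curves defined by the terms of $F$ in $P_1$ and in $P_2$. Let $p_i\in\Gamma_i$ be the ends of the bridge. Lemma~\ref{L:projection} gives effective divisors $E_i$ of degree $w_i-k_i$ such that $k_ip_i+E_i$ reaches every vertex of $\Gamma_i$.

A rational function on $\Gamma_i$ extends to $\Gamma$ as a constant outside $\Gamma_i$, without change in its divisor. Moreover $p_1$ and $p_2$ are linearly equivalent on $\Gamma$. Hence $\max(k_1,k_2)\,p_1+E_1+E_2$ reaches every vertex of $\Gamma$. By Theorem~\ref{T:luo} it has positive rank.
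\end{proof}

\begin{rmk} \label{R:exists}
Every primitive lattice segment $\sigma$ that divides $P$ occurs in the triangulation of some smooth curve. Let $\lambda$ be a nonzero affine function vanishing on $\sigma$, and take $-c_{xy}$ to be a small generic perturbation of $M|\lambda(x,y)|+x^2+y^2$. By strict convexity and genericity, the subdivision is a triangulation using all lattice points, so its triangles have area $1/2$. For sufficiently big $M$ it refines the division of $P$ along $\sigma$.
\end{rmk}

\subsection{The counterexamples}

\begin{ex}
Let $P=d\Sigma$ with $d\geqslant5$. Write $d=2m+1-c$, where $m=\lfloor d/2\rfloor$ and $c\in\{0,1\}$. Let $\sigma$ join the boundary points $(0,c)$ and $(m+1-c,m)$. Its direction $(m+1-c,m-c)$ is primitive.

For the polygon $P_1$ below $\sigma$ take $\lambda_1=y$, so that $w_1=m$ and $k_1=m-c$. For the triangle $P_2$ above $\sigma$ take $\lambda_2=x$, so that $w_2=k_2=m+1-c$. By Proposition~\ref{P:split}, every smooth curve whose triangulation contains $\sigma$ has gonality at most $m+1$. With Remark~\ref{R:exists}, this proves \textbf{Theorem~\ref{T:counter}(i)}.

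The first case is a quintic, of genus $6$, split along the segment from $(0,0)$ to $(3,2)$. If $p$ is a point of the dual bridge, then $3p$ has positive rank, whereas the expected gonality is $4$.
\end{ex}

\begin{ex}
Let $w\geqslant4$ and $P=\conv\{(0,0),(w(w-2),0),(0,w)\}$. This triangle has height $w$ and contains $w\Sigma$, so $\lw(P)=w$. Its genus is
\[
\sum_{i=1}^{w-1}\bigl(i(w-2)-1\bigr)=\tfrac12(w-1)(w^2-2w-2).
\]
This exceeds the genera of $w\Sigma$ and $2\Upsilon$, so $\egon(P)=w$.

Let $\sigma$ be the primitive segment from $(0,0)$ to the boundary point $(w-2,w-1)$. Below $\sigma$, the form $y$ gives $w_1=k_1=w-1$. Above $\sigma$, the form $x$ gives $w_2=k_2=w-2$. So every smooth curve whose triangulation contains $\sigma$ has gonality at most $w-1$. This proves \textbf{Theorem~\ref{T:counter}(ii)}.
\end{ex}

In both examples the bound depends only on the triangulation, so the failure persists on an open set of coefficients.

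We do not know how far the gonality can fall below its expected value. Theorem~\ref{T:test} treats one lattice width at a time, and it does not exclude a sequence of curves of bounded gonality whose lattice widths tend to infinity. We expect that at most a constant factor can be lost.

\begin{conj}
There is a constant $\kappa>0$ such that $\gon(\Gamma)\geqslant\kappa\lw(P)$ for every smooth tropical plane curve.
\end{conj}

\end{document}
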